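\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{sublemma}{Claim}[lemma]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\title{Colouring $k$-connected graphs with maximal local connectivity~$k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has \emph{maximal local connectivity~$k$} if no two of its vertices are joined by more than $k$ internally disjoint paths.
We prove, for $k\geq 4$, that every $k$-connected graph with maximal local connectivity~$k$, other than $K_{k+1}$, is $k$-colourable, and that a $k$-colouring can be found in polynomial time.
This answers a question of Aboulker, Brettell, Havet, Marx and Trotignon, and extends their Brooks-type theorem from edge-disjoint paths to internally disjoint paths.
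In fact, we show that these graphs are $k$-choosable and DP-$k$-colourable.
We obtain the same conclusion for $3$-connected graphs with maximal local edge-connectivity~$k$.
\end{abstract}

\section{Introduction}

Brooks' theorem says that, for $k\geq 3$, the only connected graph of maximum degree at most $k$ that is not $k$-colourable is $K_{k+1}$.
We are interested in how much of this survives when the bound on the degrees is replaced by a bound on the connectivity between vertices.

For distinct vertices $x$ and $y$, let $\kappa(x,y)$ be the largest number of internally disjoint $xy$-paths, and let $\lambda(x,y)$ be the largest number of edge-disjoint $xy$-paths.
Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT} studied the following nested classes:
\begin{itemize}
  \item $\mathcal{C}_1^k$, the graphs with \emph{maximal local edge-connectivity~$k$}, in which $\lambda(x,y)\leq k$ for all $x\neq y$;
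  \item $\mathcal{C}_2^k$, the graphs with \emph{maximal local connectivity~$k$}, in which $\kappa(x,y)\leq k$ for all $x\neq y$;
  \item $\mathcal{C}_3^k$, the graphs in which $\kappa(x,y)\leq k$ for all adjacent $x$ and $y$.
\end{itemize}
They write $\widehat{\mathcal{C}}_i^k$ for the class of $k$-connected graphs in $\mathcal{C}_i^k$.
By a theorem of Mader~\cite{Mader73}, the graphs in all these classes are $(k+1)$-colourable.
The main result of~\cite{ABHMT} determines which graphs in $\widehat{\mathcal{C}}_1^k$ need the extra colour.

\begin{theorem}[\cite{ABHMT}]
\label{old}
For $k\geq 3$, a $k$-connected graph with maximal local edge-connectivity~$k$ is $k$-colourable unless it is complete or an odd wheel.
\end{theorem}

The graphs in $\widehat{\mathcal{C}}_2^k$ are those with $\kappa(x,y)=k$ for all $x\neq y$, and are also called \emph{uniformly $k$-connected}~\cite{BOP,GHS}.
We have $\widehat{\mathcal{C}}_2^3=\widehat{\mathcal{C}}_1^3$, but for $k\geq 4$ the class $\widehat{\mathcal{C}}_2^k$ is larger than $\widehat{\mathcal{C}}_1^k$ (see~\cite{ABHMT,GHS}).
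Question~1.7 of~\cite{ABHMT} asks whether, for fixed $k\geq 4$, the \textsc{$k$-colouring} problem can be solved in polynomial time on $\widehat{\mathcal{C}}_2^k$.
Bastida and Brettell~\cite{BB} recently noted that this was still open.

Our main result is a Brooks-type theorem for this class.
It holds for DP-colouring, a generalisation of list colouring due to Dvo\v{r}\'ak and Postle~\cite{DP} that we define in Section~\ref{secprelim}.
Every DP-$k$-colourable graph is $k$-choosable, and hence $k$-colourable.

\begin{theorem}
\label{main}
Let $k\geq 4$, and let $G$ be a $k$-connected graph with maximal local connectivity~$k$.
If $G\neq K_{k+1}$, then $G$ is DP-$k$-colourable.
\end{theorem}

\noindent
The case $k=3$ of the next statement follows from the equality $\widehat{\mathcal{C}}_2^3=\widehat{\mathcal{C}}_1^3$ and the theorem of~\cite{BB} recalled below.
The other cases follow from Theorem~\ref{main}.

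\begin{corollary}
\label{brooks}
For $k\geq 3$, a $k$-connected graph with maximal local connectivity~$k$ is $k$-choosable if and only if it is neither complete nor an odd wheel.
\end{corollary}

Our proof is constructive, and gives a positive answer to the question.

\begin{theorem}
\label{algo}
There is a polynomial-time algorithm that, given $k\geq 4$, a $k$-connected graph $G\neq K_{k+1}$ with maximal local connectivity~$k$, and a list of $k$ colours for each vertex, finds a proper colouring of $G$ from these lists.
\end{theorem}

Let us compare this with earlier work.
Stiebitz and Toft~\cite{ST} removed the connectivity hypothesis from Theorem~\ref{old}: a graph in $\mathcal{C}_1^k$ is $k$-colourable unless one of its blocks lies in $\mathcal{H}_k$, the class generated by Haj\'os joins from $K_{k+1}$ (from the odd wheels, when $k=3$).
Their theorem has been extended to hypergraphs~\cite{SST} and to digraphs~\cite{AAC}.
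Bastida and Brettell~\cite{BB} proved that a $2$-connected graph in $\mathcal{C}_1^k$ is $k$-choosable unless it lies in $\mathcal{H}_k$.
All of these results assume a bound on the number of edge-disjoint paths.
On the negative side, for each $k\geq 3$, \textsc{$k$-colourability} is NP-complete on $\widehat{\mathcal{C}}_3^k$~\cite{ABHMT} and on $\mathcal{C}_2^k$~\cite{ABHMT,BB}.
Thus $\widehat{\mathcal{C}}_2^k$ was the last of the six classes for which the complexity of \textsc{$k$-colouring} was unknown.
Moreover, unless P${}={}$NP, we can neither drop the connectivity hypothesis from Theorem~\ref{algo} nor impose the bound $\kappa(x,y)\leq k$ only on adjacent pairs.

Our method also gives a result for edge-disjoint paths.

\begin{theorem}
\label{edge}
Let $k\geq 4$, and let $G$ be a $3$-connected graph with maximal local edge-connectivity~$k$.
If $G\neq K_{k+1}$, then $G$ is DP-$k$-colourable.
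\end{theorem}

\noindent
For list colouring, this is contained in the theorem of Bastida and Brettell.
Their theorem does not extend to DP-colouring, however: we exhibit a $2$-connected graph in $\mathcal{C}_1^k\setminus\mathcal{H}_k$ that is not DP-$k$-colourable.

We believe that $3$-connectivity is also enough for internally disjoint paths, at least for ordinary colouring.
We have not been able to prove this.

\begin{conjecture}
\label{conj}
For $k\geq 4$, every $3$-connected graph with maximal local connectivity~$k$, other than $K_{k+1}$, is $k$-colourable.
\end{conjecture}

As in~\cite{ABHMT}, we look for a part of the graph that contains just one vertex of degree more than $k$.
There, the part is cut off by $k$ edges and is replaced by a clique.
Such an edge cut need not exist in our setting, so we allow the cut to contain vertices of degree~$k$ as well as edges.
We also work inside a minimal uncolourable subgraph and extend a colouring directly, so that no replacement is needed.

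Section~\ref{secprelim} collects definitions and tools.
In Section~\ref{secred}, we prove the result on extending colourings.
We prove Theorems~\ref{main} and~\ref{algo} in Section~\ref{secvertex}, and Theorem~\ref{edge} in Section~\ref{secedge}.

\section{Preliminaries}
\label{secprelim}

Graphs are finite and simple.
A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.
A \emph{leaf block} is a block that contains at most one cut-vertex.
For disjoint sets $X$ and $Y$ of vertices, $e(X,Y)$ is the number of edges between them.

A \emph{cut} of a graph $G$ is a partition $(X,C,Y)$ of $V(G)$ in which $X$ and $Y$ are non-empty; the set $C$ may be empty.
Its \emph{order} is $|C|+e(X,Y)$.
In a $k$-connected graph, every cut has order at least~$k$.
By Menger's theorem, if $\kappa(x,y)\leq k$, then there is a cut $(X,C,Y)$ of order at most $k$, with $x\in X$ and $y\in Y$, such that no edge other than $xy$ joins $X$ to $Y$.

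A $k$-connected graph is \emph{minimally $k$-connected} if deleting any edge destroys $k$-connectivity.
Every graph in $\widehat{\mathcal{C}}_2^k$ has this property, since deleting an edge $xy$ reduces $\kappa(x,y)$ by one.

\begin{theorem}[Mader~\cite{Mader72}]
\label{mader}
Every cycle of a minimally $k$-connected graph contains a vertex of degree~$k$.
\end{theorem}

A \emph{cover} of $G$ consists of pairwise disjoint sets $L(v)$ of \emph{colours}, for $v\in V(G)$, together with a matching between $L(u)$ and $L(v)$ for each edge $uv$.
Two colours \emph{conflict} if they are matched.
A \emph{colouring} is a choice of one colour from each $L(v)$ such that no two chosen colours conflict.
The cover is a \emph{$k$-cover} if $|L(v)|=k$ for all $v$, and a \emph{degree cover} if $|L(v)|\geq d(v)$ for all $v$.
The graph $G$ is \emph{DP-$k$-colourable} if each of its $k$-covers has a colouring.
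List colouring is the special case in which the matchings pair up equal colours.

Suppose that a degree cover of a connected graph has $|L(v)|>d(v)$ for some vertex $v$.
Then it has a colouring: colour the vertices in order of non-increasing distance from $v$.
We call this \emph{colouring greedily}.
A \emph{GDP-tree} is a connected graph in which every block is a complete graph or a cycle.

\begin{theorem}[Bernshteyn, Kostochka and Pron~\cite{BKP}]
\label{gdp}
If a connected graph is not a GDP-tree, then each of its degree covers has a colouring.
\end{theorem}

The next lemma is part of Kim and Ozeki's description~\cite{KO} of the degree covers that have no colouring.
We include a short proof.

\begin{lemma}
\label{partition}
Let $T$ be a connected graph with at least two vertices, and let $L$ be a degree cover of $T$ with no colouring.
Then each $L(v)$ has a partition into sets $L_B(v)$, one for each block $B$ containing $v$, such that
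\begin{enumerate}[label=\rm(\roman*)]
  \item $|L_B(v)|=d_B(v)$, and
  \item for each edge $uv$ of $B$, the conflicts form a perfect matching between $L_B(u)$ and $L_B(v)$.
\end{enumerate}
In particular, $|L(v)|=d_T(v)$ for all $v$.
\end{lemma}

\begin{proof}
For a block $B$ containing $v$, let $K$ be the component of $T-v$ that meets $B$.
Let $L_B(v)$ be the set of colours of $v$ that conflict with every colouring of $K$.
We can colour $K$ greedily, so $|L_B(v)|\leq d_B(v)$.
As $T$ has no colouring, the sets $L_B(v)$ cover $L(v)$.
Hence they partition $L(v)$, and (i) holds.

Let $uv$ be an edge of $B$, and suppose that some $\gamma\in L_B(v)$ conflicts with no colour in $L_B(u)$.
For each vertex $w$ of $B-v$, remove from $L_B(w)$ any colour that conflicts with $\gamma$.
We obtain a degree cover of the connected graph $B-v$ with a spare colour at $u$, and we colour it greedily.
The colour of $w$ is not in $L_{B'}(w)$ for any block $B'\neq B$, so the colouring extends to all components of $T-w$ that do not meet $B$.
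This gives a colouring of $K$ that does not conflict with $\gamma$; a contradiction.
By symmetry between $u$ and $v$, (ii) follows.
\end{proof}

\section{Graphs with a separable vertex of degree more than~$k$}
\label{secred}

From now on, we assume that $k\geq 4$.
For a graph $H$, let $W(H)$ be the set of vertices of degree more than $k$ in $H$.
A \emph{low component} of $H$ is a component of $H-W(H)$.
We say that $H$ is \emph{tight} if it is non-empty, it has minimum degree at least $k$, and all its low components are GDP-trees.
The following observation goes back to Gallai~\cite{Gallai} in the case of ordinary colouring.

\begin{lemma}
\label{tight}
If a $k$-cover of $G$ has no colouring, and $H$ is a minimal induced subgraph of $G$ that has no colouring from this cover, then $H$ is tight.
\end{lemma}

\begin{proof}
If $v$ has degree less than $k$ in $H$, then a colouring of $H-v$ extends to $H$.
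If $T$ is a low component, then a colouring of $H-V(T)$ leaves a degree cover on $T$, so $T$ is a GDP-tree by Theorem~\ref{gdp}.
\end{proof}

Let $H$ be tight, let $W=W(H)$, and let $x\in W$.
We say that $x$ is \emph{separable} if there is a set of at most $k$ elements, each an edge or a vertex outside $W$, that meets every path from $x$ to $W\setminus\{x\}$.
It is \emph{edge-separable} if this set can be chosen to consist of edges.
Let $S(x)$ consist of $x$ and the vertices of all low components that contain a neighbour of $x$.
We say that $x$ is \emph{reducible} if, for every $k$-cover of $H$, every colouring of $H-S(x)$ extends to $H$.

Colouring theorems that allow one vertex of large degree also play a central part in~\cite{ABHMT,BB}.
The version that we need is the following.

\begin{proposition}
\label{reducible}
Let $H$ be tight, let $W=W(H)$, and let $x\in W$.
Then $x$ is reducible if either
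\begin{enumerate}[label=\rm(\alph*)]
  \item $x$ is separable, and no $k$-clique of $H-W$ contains two neighbours of $x$; or
  \item $x$ is edge-separable, and no $k$-clique of $H-W$ contains $k-1$ neighbours of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that in both cases
\begin{equation}
\label{star}
\text{no $k$-clique of $H-W$ contains $k-1$ neighbours of $x$.}
\end{equation}
Fix a $k$-cover $L$ of $H$ and a colouring $\phi$ of $H-S(x)$.
For each low component $T$ that contains a neighbour of $x$, we define three quantities.
\begin{itemize}
  \item $N_T$ is the set of neighbours of $x$ in $T$.
  \item A \emph{route} through $T$ is a path from $x$ to $W\setminus\{x\}$ whose interior is non-empty and lies in $T$.
  Let $c_T$ be the largest number of routes through $T$ that are pairwise internally disjoint in case~(a), or pairwise edge-disjoint in case~(b).
  \item A colour $\alpha\in L(x)$ is \emph{blocked} by $T$ if every colouring of $T$ conflicts with $\alpha$ or with $\phi$.
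  Let $b_T$ be the number of such colours.
\end{itemize}
We will prove that
\begin{equation}
\label{key}
b_T\leq c_T, \qquad\text{with strict inequality if } c_T<|N_T|.
\end{equation}
This suffices.
Indeed, let $d$ be the number of neighbours of $x$ in $W$.
A set that separates $x$ as in (a) or (b) contains the $d$ edges from $x$ to $W$, and a different further element for each of the routes counted by the numbers $c_T$.
Hence
\[
 d+\sum_T c_T\ \leq\ k\ <\ d_H(x)\ =\ d+\sum_T|N_T|.
\]
So $c_T<|N_T|$ for some $T$, and \eqref{key} gives $d+\sum_T b_T<k$.
Thus some colour of $x$ does not conflict with $\phi$ and is not blocked by any $T$.
As there are no edges between different low components, $\phi$ extends to $H$.

To prove \eqref{key}, fix $T$ and omit the subscripts.
For $v\in V(T)$, let $L'(v)$ be the set of colours in $L(v)$ that do not conflict with $\phi$.
Since $v$ has degree $k$ in $H$, we have $|L'(v)|\geq d_T(v)$, with strict inequality if $v\in N$.
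So we can colour $T$ greedily from $L'$.
This colouring conflicts with at most $|N|$ colours of $x$, whence $b\leq |N|$.
We may therefore assume that $c<|N|$, and our task is to show that $b<c$.
If $T$ were a single vertex, then we would have $c=|N|=1$; so $T$ has at least two vertices.

An \emph{exit} is a vertex of $T$ with a neighbour in $W\setminus\{x\}$.
A vertex of $T$ is \emph{dead} if it is neither an exit nor a cut-vertex of $T$, and \emph{live} otherwise.
For a block $B$ of $T$ and $v\in V(B)$, the \emph{branch} $T_{B,v}$ is the component of $T-E(B)$ that contains $v$.

\begin{sublemma}
\label{branches}
Every dead vertex belongs to $N$, and its block is $K_k$.
Every block has at least two live vertices.
If $v$ is a live vertex of a block $B$, then $T_{B,v}$ contains an exit.
\end{sublemma}

\begin{proof}
A dead vertex $v$ has at least $k-1\geq 3$ neighbours in its block, so this block is a complete graph on at least $k$ vertices.
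It is not $K_{k+1}$, for then it would be a component of $H$.
So it is $K_k$, and $v$ is adjacent to $x$.
The second assertion now follows from \eqref{star}.
In particular, every leaf block contains an exit.
Finally, a live vertex $v$ of $B$ is either an exit or a cut-vertex, and in the latter case $T_{B,v}$ contains a leaf block of $T$.
\end{proof}

For a fixed vertex $u$, consider the branches $T_{B,v}$, where $v$ is a neighbour of $u$ in $T$ and $B$ is the block containing $uv$.
These are pairwise disjoint and avoid $u$.
Hence, by Claim~\ref{branches},
\begin{equation}
\label{fan}
\begin{gathered}
\text{any $t$ live neighbours $v$ of $u$ give $t$ paths from $u$ to exits, pairwise disjoint}\\
\text{apart from $u$, each consisting of an edge $uv$ and a path in the branch at $v$.}
\end{gathered}
\end{equation}

\begin{sublemma}
\label{lower}
We have $c\geq 2$, and in case {\rm(a)} we have $c\geq 3$.
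\end{sublemma}

\begin{proof}
There is an exit, so $c\geq 1$ and $|N|\geq 2$.
For any $v\in V(T)$, each component of $T-v$ contains a live vertex of a block through $v$, together with its branch, and so contains an exit.
Hence no single vertex meets all paths in $T$ from $N$ to the exits.
By Menger's theorem, there are two internally disjoint routes, so $c\geq 2$.

In case (a), Menger's theorem gives a set $C$ of $c$ vertices that meets all paths in $T$ from $N$ to the exits.
As $c<|N|$, there is a vertex $u\in N\setminus C$.
It is not an exit, so it has $k-1$ neighbours in $T$.
All of them are live, since a dead one would lie in $N$ and in a $k$-clique with $u$.
The $k-1$ paths given by \eqref{fan} meet $C$ in distinct vertices, so $c\geq k-1\geq 3$.
\end{proof}

We may now assume that $b\geq 2$.
For each blocked colour $\alpha$, let $L^\alpha(v)$ be obtained from $L'(v)$ by removing any colour that conflicts with $\alpha$.
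Then $L^\alpha$ is a degree cover of $T$ with no colouring, and Lemma~\ref{partition} gives partitions into sets $L^\alpha_B(v)$.
If $v\notin N$, then $L^\alpha(v)=L'(v)$.
If $v\in N$, then $|L^\alpha(v)|=d_T(v)<|L'(v)|$, so $L^\alpha(v)=L'(v)\setminus\{\alpha_v\}$ for a colour $\alpha_v\in L'(v)$ that conflicts with $\alpha$.
Distinct blocked colours $\alpha$ give distinct colours $\alpha_v$.

Call a block $B$ \emph{moving} if $L_B^\alpha(v)$ depends on $\alpha$ for some $v\in V(B)$.
By Lemma~\ref{partition}(ii), the set $L_B^\alpha(v)$ determines $L_B^\alpha(u)$ for each neighbour $u$ of $v$ in $B$.
So if $B$ is moving, then $L_B^\alpha(v)$ depends on $\alpha$ for every $v\in V(B)$.

\begin{sublemma}
\label{moving}
Every vertex of $N$ lies in a moving block.
If a vertex $v$ lies in exactly one moving block $B$, then $v\in N$ and $|V(B)|\geq b$.
\end{sublemma}

\begin{proof}
The set $L^\alpha(v)$ depends on $\alpha$ if and only if $v\in N$.
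This gives the first assertion.
If $B$ is the only moving block containing $v$, then $L^\alpha(v)$ is the disjoint union of $L^\alpha_B(v)$ and a set $F$ that does not depend on $\alpha$.
Hence $v\in N$.
For each blocked colour $\alpha$, we have $\alpha_v\notin F$, as $F\subseteq L^\alpha(v)$.
So, for a fixed blocked colour $\beta$, the set $L_B^\beta(v)$ contains $\alpha_v$ for each of the $b-1$ blocked colours $\alpha\neq\beta$.
Thus $d_B(v)\geq b-1$.
\end{proof}

Let $T'$ be the smallest connected union of blocks of $T$ that contains all the moving blocks.
Then $N\subseteq V(T')$, and the leaf blocks of $T'$ are moving.

Suppose that $T'$ is a single block $B$.
Then $N=V(B)$, by Claim~\ref{moving}.
By \eqref{star}, $B$ is not $K_k$, so all its vertices are live.
Their branches give $|N|$ internally disjoint routes, contradicting $c<|N|$.

So $T'$ has two distinct leaf blocks $B_1$ and $B_2$.
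Let $w_i$ be the cut-vertex of $T'$ in $B_i$.
By Claim~\ref{moving}, all vertices of $B_i-w_i$ are in $N$, and $|V(B_i)|\geq b$.
By \eqref{star}, $B_i$ is not $K_k$, so all its vertices are live.
For each vertex $v$ of $B_i-w_i$, the branch $T_{B_i,v}$ meets $T'$ only in $v$, and these branches, for $i\in\{1,2\}$, are pairwise disjoint.
Each of them gives a route, so
\[
 c\ \geq\ |V(B_1)|+|V(B_2)|-2\ \geq\ 2b-2 .
\]
If $b\geq 3$, then $c>b$, as required.
So let $b=2$; we need $c\geq 3$.
By Claim~\ref{lower} and the last inequality, we may assume that we are in case (b), and that each $B_i$ is a single edge $u_iw_i$.

As $|N|>c\geq 2$, there is a vertex $u\in N\setminus\{u_1,u_2\}$.
Let $P$ be a $uu_1$-path in $T'$; it avoids $u_2$, which has degree one in $T'$.
The vertex $u_1$ has $k-2\geq 2$ neighbours in $H$ besides $x$ and $w_1$.
Each of these is either in $W\setminus\{x\}$ or in $T-V(T')$, and in the latter case it is not in $N$, so it is live.
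By \eqref{fan}, there are two edge-disjoint paths from $u_1$ to $W\setminus\{x\}$ whose vertices, other than the last, lie in $T_{B_1,u_1}$.
We extend one of them to a route using the edge $xu_1$, and the other using the edge $xu$ and the path $P$.
A third route uses $xu_2$ and $T_{B_2,u_2}$.
These three routes are edge-disjoint, so $c\geq 3$.
This proves \eqref{key}, and the proposition.
\end{proof}

\section{Graphs with maximal local connectivity~$k$}
\label{secvertex}

We now show that a tight subgraph of a graph in $\widehat{\mathcal{C}}_2^k$, other than $K_{k+1}$, has a vertex satisfying Proposition~\ref{reducible}(a).
The first step is to find a separable vertex.
We use a smallest side of a cut, in the manner of the atom arguments of Watkins~\cite{Watkins} and Mader~\cite{Mader72}.
It is important that the set $W$ is arbitrary here, since it will be defined by degrees in a subgraph.

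\begin{lemma}
\label{separation}
Let $G$ be a $k$-connected graph with maximal local connectivity~$k$, and let $W$ be a non-empty subset of $V(G)$.
Then, for some $x\in W$, there is a set of at most $k$ elements, each an edge or a vertex outside $W$, that meets every path from $x$ to $W\setminus\{x\}$.
\end{lemma}

\begin{proof}
We may assume that $|W|\geq 2$.
Call a cut $(X,C,Y)$ \emph{good} if it has order at most $k$ and both $X$ and $Y$ meet $W$.
Choose a good cut $(X,C,Y)$ with $|X|$ minimum, and let $x\in X\cap W$.

Let $s\in W\setminus\{x\}$.
There is a good cut $(X',C',Y')$, with $x\in X'$ and $s\in Y'$, such that no edge other than $xs$ joins $X'$ to $Y'$.
We claim that $X\subseteq X'$.
Suppose not, and consider the two partitions
\[
 \bigl(X\cap X',\ (C\setminus Y')\cup(X\cap C'),\ Y\cup Y'\bigr)
 \quad\text{and}\quad
 \bigl(X\cup X',\ (C\cap Y')\cup(C'\setminus X),\ Y\cap Y'\bigr)
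\]
of $V(G)$.
The sizes of their middle parts add up to $|C|+|C'|$, and
\begin{equation}
\label{submod}
 e(X\cap X',Y\cup Y')+e(X\cup X',Y\cap Y')\ \leq\ e(X,Y)+e(X',Y').
\end{equation}
The first partition is a cut with $x$ on one side and $s$ on the other.
As $|X\cap X'|<|X|$, it is not good, so its order is at least $k+1$.
If $Y\cap Y'$ were non-empty, then the second partition would be a cut of order at most $k-1$.
Hence $Y\cap Y'=\emptyset$.

Since $e(X',Y')\leq 1$, the lower bound on the order of the first cut and \eqref{submod} give
\[
 k+1\ \leq\ |C|-|C\cap Y'|+|X\cap C'|+e(X,Y)+1\ \leq\ k+1-|C\cap Y'|+|X\cap C'|.
\]
Thus $|C\cap Y'|\leq|X\cap C'|$, and so
\[
 |Y'|\ =\ |X\cap Y'|+|C\cap Y'|\ \leq\ |X\cap Y'|+|X\cap C'|\ =\ |X\setminus X'|\ <\ |X|.
\]
The good cut $(Y',C',X')$ now contradicts the choice of $X$.
This proves the claim.

It follows that no vertex $s\in W\setminus\{x\}$ lies in $X$ or has a neighbour in $X\setminus\{x\}$.
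Take the vertices of $C\setminus W$, the edges between $X$ and $Y$, and the edges from $x$ to $C\cap W$.
This is a set of at most $|C|+e(X,Y)\leq k$ elements, and it meets every path from $x$ to a vertex outside $X$.
\end{proof}

The second step is to verify the condition on cliques.

\begin{lemma}
\label{twins}
Let $G$ be a $k$-connected graph with maximal local connectivity~$k$, let $H$ be a tight subgraph of $G$, and let $x\in W(H)$.
Then no $k$-clique of $H-W(H)$ contains two neighbours of $x$ in $H$.
\end{lemma}

\begin{proof}
Suppose that a $k$-clique $K$ of $H-W(H)$ contains neighbours $u$ and $u'$ of $x$.
Both $u$ and $u'$ have degree $k$ in $H$ and are adjacent to all other vertices of $K\cup\{x\}$.
As $x$ has degree more than $k$, the graph $G$ has a vertex outside $K\cup\{x\}$.
Since $G$ is $k$-connected, the $k-1$ vertices of $(K\cup\{x\})\setminus\{u,u'\}$ do not disconnect it.
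So we may assume that $d_G(u)>k$.

Take a cut $(X,C,Y)$ of $G$ of order at most $k$, with $x\in X$ and $u\in Y$, such that $xu$ is the only edge between $X$ and $Y$.
Then $|C|\leq k-1$, and the common neighbour $u'$ of $x$ and $u$ lies in $C$.
As $d_G(x)>k$, the set $X\setminus\{x\}$ is non-empty.
All neighbours of this set lie in $C\cup\{x\}$, which has at most $k$ vertices and does not contain $u$.
By $k$-connectivity, $u'$ has a neighbour $z\in X\setminus\{x\}$.
Now $z$ is neither equal nor adjacent to $u$, so $z\notin K\cup\{x\}$, and hence $d_G(u')>k$.
The triangle $xuu'$ contradicts Theorem~\ref{mader}.
\end{proof}

The last lemma deals with regular subgraphs.

\begin{lemma}
\label{regular}
Let $G\neq K_{k+1}$ be a $2$-connected graph with maximal local connectivity~$k$, and let $H$ be a tight subgraph of $G$.
Then $W(H)\neq\emptyset$.
\end{lemma}

\begin{proof}
Otherwise, each component of $H$ is a $k$-regular GDP-tree.
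A leaf block of it has a vertex of degree $k\geq 4$ in that block, so this block is $K_{k+1}$.
As $G\neq K_{k+1}$ and $G$ is $2$-connected, two vertices of this clique are joined by a path whose interior is non-empty and lies outside the clique.
These two vertices are joined by $k+1$ internally disjoint paths; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that some $k$-cover of $G$ has no colouring, and let $H$ be a minimal induced subgraph that has no colouring from this cover.
By Lemmas~\ref{tight} and~\ref{regular}, $H$ is tight and $W(H)\neq\emptyset$.
Apply Lemma~\ref{separation} to $G$ and $W=W(H)$.
Since every path of $H$ is a path of $G$, we obtain a separable vertex $x$ of $H$.
By Lemma~\ref{twins} and Proposition~\ref{reducible}(a), $x$ is reducible.
But $H-S(x)$ has a colouring, by minimality, and hence so does $H$; a contradiction.
\end{proof}

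For the algorithm, recall that a \emph{Gallai tree} is a connected graph in which every block is a complete graph or an odd cycle.
We use two facts about a connected graph whose vertices have lists at least as large as their degrees (see~\cite[Section~6]{ABHMT}).
First, if the graph is not a Gallai tree, then it can be coloured from the lists; this is due to Borodin and to Erd\H{o}s, Rubin and Taylor.
Second, one can in polynomial time either find a colouring from the lists or determine that there is none.

\begin{proof}[Proof of Theorem~\ref{algo}]
We colour a non-empty induced subgraph $H$ of $G$ recursively, starting with $H=G$.
If $H$ has a vertex $v$ of degree less than $k$, then we colour $H-v$ and extend the colouring to $v$.
Otherwise, if some low component $T$ is not a Gallai tree, then we colour $H-V(T)$ and extend the colouring to $T$, using the two facts above.

In the remaining case, $H$ is tight.
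By Lemmas~\ref{regular} and~\ref{separation}, it has a separable vertex $x$.
We can find one with a maximum-flow computation for each vertex of $W(H)$, giving capacity one to the edges and to the vertices outside $W(H)$.
By Lemma~\ref{twins} and Proposition~\ref{reducible}(a), $x$ is reducible.
We colour $H-S(x)$, and then try each colour for $x$ that is not used on a neighbour.
For each such colour, the lists remaining on each low component in $S(x)$ are at least as large as the degrees, so we can test in polynomial time whether the colouring extends.
At least one colour succeeds.

Each step makes a single recursive call, on a graph with fewer vertices, so the total running time is polynomial.
\end{proof}

We remark that Lemma~\ref{separation} fails for $3$-connected graphs, so Conjecture~\ref{conj} will need a further idea.
Let $k\geq 5$, and take a $3$-connected cubic graph.
Replace each vertex by a $(k-2)$-clique, and each edge by a vertex that is adjacent to all of the two corresponding cliques.
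The resulting graph is $3$-connected, and its set $W$ of vertices of degree more than $k$ corresponds to the original edges.
Two vertices of $W$ are separated by their common clique and two further vertices if they have a common clique, and by four vertices otherwise.
So the graph has maximal local connectivity~$k$.
However, each $x\in W$ has $2(k-2)>k$ internally disjoint paths of length two to $W\setminus\{x\}$, so no vertex is separable.
This graph is $k$-colourable, as all of $W$ can be given the same colour.

\section{Graphs with maximal local edge-connectivity~$k$}
\label{secedge}

For edge-disjoint paths, a separable vertex exists with no connectivity hypothesis.
The following is the standard uncrossing argument behind the theorem of Gomory and Hu~\cite{GH}.

\begin{lemma}
\label{edgesep}
If $H$ is a tight graph with maximal local edge-connectivity~$k$ and $W(H)\neq\emptyset$, then $H$ has an edge-separable vertex.
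\end{lemma}

\begin{proof}
Let $W=W(H)$; we may assume that $|W|\geq 2$.
Write $d(X)=e(X,V(H)\setminus X)$.
Choose a smallest set $X$ such that $d(X)=\lambda(x,y)$ for some $x\in W\cap X$ and $y\in W\setminus X$.
As $d(X)\leq k$, it suffices to show that $W\cap X=\{x\}$.

Suppose that $x'$ is another vertex of $W\cap X$.
Take a set $X'$ containing exactly one of $x$ and $x'$, with $d(X')=\lambda(x,x')$.
By taking the complement if necessary, we may assume that $y\notin X'$.
Then $d(X\cup X')\geq\lambda(x,y)=d(X)$.
Since $d(X\cap X')+d(X\cup X')\leq d(X)+d(X')$, we get $d(X\cap X')\leq\lambda(x,x')$.
But $X\cap X'$ contains exactly one of $x$ and $x'$, so equality holds, contradicting the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
Suppose that some $k$-cover of $G$ has no colouring, and let $H$ be a minimal induced subgraph that has no colouring from this cover.
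By Lemmas~\ref{tight}, \ref{regular} and~\ref{edgesep}, $H$ is tight and has an edge-separable vertex $x$.
By minimality, $x$ is not reducible.
So, by Proposition~\ref{reducible}(b), there is a $k$-clique $K=Q\cup\{w\}$, not containing $x$, such that $x$ is adjacent to all $k-1$ vertices of $Q$.

The vertex $x$ has at least two neighbours outside $Q$, and $G-x$ is $2$-connected.
Hence $G-x$ contains two disjoint paths $P$ and $P'$ from $N_G(x)\setminus Q$ to $K$, each meeting $K$ only in its last vertex.
We may assume that $P$ ends at a vertex $q\in Q$; let $q'$ be the last vertex of $P'$.
Consider the following paths from $x$ to $q$:
\begin{itemize}
  \item the edge $xq$;
  \item the $k-2$ paths $xvq$, for $v\in Q\setminus\{q\}$;
  \item the path from $x$ along $P$; and
  \item the path from $x$ along $P'$, followed by $q'wq$ if $q'\neq w$, or by $wq$ if $q'=w$.
\end{itemize}
These $k+1$ paths are edge-disjoint; a contradiction.
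\end{proof}

Finally, we show that for $2$-connected graphs there are exceptions to Theorem~\ref{edge} beyond those in $\mathcal{H}_k$.
Take two vertices $x$ and $y$, and disjoint $k$-cliques $K^i$ for $i\in\mathbb{Z}_k$.
Join one vertex $w_i$ of $K^i$ to $y$, and the other $k-1$ vertices to $x$.
This graph is $2$-connected, and it has maximal local edge-connectivity~$k$, since only $x$ has degree more than~$k$.
Any two distinct colours on $x$ and $y$ extend to a $k$-colouring, so it is not in $\mathcal{H}_k$.

Now give each vertex a copy of $\mathbb{Z}_k$ as its set of colours.
On the edge $yw_i$, let the colour $\gamma$ of $y$ conflict with the colour $\gamma+i$ of $w_i$.
On all other edges, let equal colours conflict.
If $x$ has colour $\alpha$ and $y$ has colour $\gamma$, then no vertex of $K^{\alpha-\gamma}$ can have colour $\alpha$, so this clique cannot be coloured.
Hence the graph is not DP-$k$-colourable.

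\end{document}
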